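\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pn}[1]{\mathbb{P}^{#1}}
\newcommand{\D}{\Delta}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Interpolation of $k$-jets on Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25, 14C20; Secondary 14E25}
\keywords{Toric varieties, $k$-jet ampleness, polynomial interpolation}

\begin{abstract}
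A direct proof is given of Di Rocco's characterization of $k$-jet ample line bundles on a smooth complete toric variety. Sections with prescribed jets at arbitrary points are written down as polynomials on a single affine chart. No reduction to torus fixed points is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Demailly \cite{Dem} measured the local positivity of a line bundle by the jets that its sections generate at a point. The version for several points at once is the following, see Beltrametti and Sommese \cite{BeSo}.

\medskip
{\em A line bundle $L$ on $X$ is $k$-jet ample if, whenever $x_1,\dots,x_r\in X$ are distinct and $k_1,\dots,k_r$ are positive integers adding up to $k+1$, a global section of $L$ can be found with any prescribed $(k_j-1)$-jet at each $x_j$.}
\medskip

For $k=0$ and $k=1$ this means global generation and very ampleness. On a smooth complete toric variety these two properties correspond classically to convexity and strict convexity of the support function $\psi_L$, see \cite{Oda}. Di Rocco \cite{DR} extended the correspondence to every $k$.

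Her proof first reduces to points fixed by the torus. Following a suggestion of Ekedahl, it applies Borel's fixed point theorem to the locus in $X^{k+1}$ where the evaluation of jets is not surjective. This locus has to be closed, which is delicate because the space of jets changes dimension when points collide. The fixed points are then treated with the polytope of $L$. The one-point case in \cite[\S4]{Primer} also goes through the fixed points. So does the extension to singular varieties by Gonz\'alez and Zhu, who repeat the reduction and then handle one and several fixed points separately \cite[Prop.~2.11, 2.14, 2.16]{GZ}. Di Rocco, Jabbusch and Smith \cite{DJS} recover the theorem from their theory of polytopes for toric vector bundles.

Here we leave the points where they are. Take a toric chart $U\cong\CC^n$ containing $x_1$, and suppose that $L$ has degree at least $k$ on the invariant curves. One inequality, Lemma \ref{key}, shows that {\em a polynomial of degree $d\leq k$ on $U$ is a global section of $L$ which vanishes to order at least $k-d$ everywhere outside $U$}. The points inside $U$ are then dealt with by a product of linear factors, and the unused degree is exactly enough for the points outside $U$. The same lemma gives $k$-convexity and the bound on Seshadri constants. Thus the closed locus, the fixed point theorem, the face structure of the polytope and Demailly's asymptotic formula for Seshadri constants, all used in \cite{DR}, drop out. We assume only the dictionary between fans and divisors recalled in section \ref{toric}.

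The ingredients have precedents. Lemma \ref{convex} is the standard passage from local to global convexity, cf.\ \cite[Th.~3.1]{Mu} and \cite[\S6.1]{CLS}; its proof is included so that the case $k=0$ is not assumed. An estimate like \eqref{estimate} below occurs in the proof of the lemma on edge lengths in \cite{DR}, where it is derived from $k$-convexity by convex combinations and applied at fixed points. Products of linear factors are the classical tool of Hermite interpolation; compare also the result on tensor products in \cite[Lemma 2.2]{BeSo}. What we add is the use of the estimate at all points outside the chart, together with interpolation inside it.

The theorem that we reprove is the following.

\medskip
\noindent{\bf Theorem} (Di Rocco \cite{DR}). {\em For a line bundle $L$ on a smooth complete toric variety $X$ and an integer $k\geq0$, these conditions are equivalent:
\begin{itemize}
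\item $L\cdot C\geq k$ for every invariant curve $C$;
\item $\psi_L$ is $k$-convex {\rm [Proposition \ref{inter}]};
\item $L$ is $k$-jet ample {\rm [Theorem \ref{main}]};
\item $\e(L,x)\geq k$ for every $x\in X$ {\rm [Proposition \ref{sesh}]}.
\end{itemize}}

\section*{Notation}

We work over $\CC$, although the proofs are valid over any algebraically closed field. Throughout, $X$ is a smooth complete toric variety of dimension $n\geq1$, not assumed projective, $L$ is a line bundle on $X$, and $k\geq0$ is an integer. Curves are closed, reduced and irreducible. The facts recalled in the next section can be found in \cite{CLS, Fu, Oda}.

\section{Toric Varieties}\label{toric}

Let $N$ and $M$ be dual lattices of rank $n$, and let $\D$ be the complete regular fan of $X$ in $N_\RR$. We write $\D(t)$ for its set of $t$-dimensional cones and call the elements of $\D(n-1)$ walls. A ray is identified with its primitive generator $\rho$, and $D_\rho$ is the corresponding prime divisor.

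Write $L=\cO_X(\sum a_\rho D_\rho)$. The support function $\psi_L\colon N_\RR\to\RR$ takes the value $-a_\rho$ at $\rho$ and agrees with a linear form $m_\s\in M$ on each $\s\in\D(n)$. For $m\in M$ the character $\chi^m$, regarded as a rational section of $L$, has divisor
\begin{equation}\label{div}
\sum_{\rho\in\D(1)}\bigl(\la m,\rho\ra-\psi_L(\rho)\bigr)D_\rho .
\end{equation}

The following notation is attached to a cone $\s\in\D(n)$. Its generators $\rho_1,\dots,\rho_n$ form a basis of $N$, with dual basis $e_1,\dots,e_n$.
\begin{itemize}
\item The functions $z_i=\chi^{e_i}$ are coordinates on the chart $U_\s\cong\CC^n$, and $s_\s=\chi^{m_\s}$ generates $L$ on $U_\s$. These charts cover $X$, and $X\setminus U_\s$ is the union of the $D_\rho$ with $\rho\notin\s$.
\item The wall $\s\cap e_i^\perp$ lies in exactly one other maximal cone $\s_i$. The corresponding invariant curve $C_i\cong\pn1$ is the closure of the $z_i$-axis, and all its points except the origin of $U_\s$ lie in $U_{\s_i}$. Every invariant curve arises in this way from some $\s$ and $i$.
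\end{itemize}
We will use the formula
\begin{equation}\label{wall}
m_{\s_i}=m_\s+(L\cdot C_i)\,e_i .
\end{equation}
Indeed, $m_{\s_i}-m_\s$ vanishes on the wall, so it equals $\ell e_i$ for an integer $\ell$. On $C_i$ the rational section $s_{\s_i}=z_i^\ell s_\s$ has order $\ell$ at the origin and no other zero or pole. Hence $\ell=L\cdot C_i$.

\section{$k$-jets}

Let $\fm_x$ be the ideal sheaf of a point $x\in X$. The $(l-1)$-jet of a section of $L$ at $x$ is its image in $L\otimes\cO_X/\fm_x^{l}$. The section vanishes to order at least $l$ at $x$ if this image is zero. Thus $L$ is $k$-jet ample when the map
\begin{equation}\label{ev}
H^0(X,L)\longrightarrow\bigoplus_{j=1}^r L\otimes\cO_X/\fm_{x_j}^{k_j}
\end{equation}
is onto for all distinct points $x_j$ and all integers $k_j\geq1$ with $\sum k_j=k+1$.

\section{$k$-convex functions}

\begin{definition}[\cite{DR}]\label{def}
The function $\psi_L$ is {\em $k$-convex} if
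$$\la m_\s,v\ra\geq\psi_L(v)+k$$
for every $\s\in\D(n)$ and every lattice point $v\in N$ outside $\s$.
\end{definition}

\begin{lemma}\label{convex}
If $L\cdot C\geq0$ for every invariant curve $C$, then $\la m_\s,v\ra\geq\psi_L(v)$ for all $\s\in\D(n)$ and $v\in N_\RR$.
\end{lemma}

\begin{proof}
Choose $w$ in the interior of $\s$, outside the finitely many subspaces spanned by fewer than $n$ vectors of $\D(1)\cup\{v\}$. The segment $[w,v)$ then avoids the cones of dimension at most $n-2$ and meets walls transversally. So it runs through a finite chain of maximal cones, each sharing a wall with the next. The first is $\s$ and the last contains $v$.

Consider one step of the chain, from $\s'$ to $\s''$. By \eqref{wall} we have $m_{\s''}=m_{\s'}+\ell e$, where $\ell\geq0$ and the linear form $e$ is zero on the wall and positive inside $\s'$. Along the segment $e$ passes from positive to negative values, so $\la e,v\ra<0$. Therefore $\la m_{\s'},v\ra\geq\la m_{\s''},v\ra$. This chain of inequalities starts at $\la m_\s,v\ra$ and ends at $\psi_L(v)$.
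\end{proof}

\begin{lemma}\label{key}
Assume that $L\cdot C\geq k$ for every invariant curve $C$. Let $\s\in\D(n)$ and let $d$ be an integer with $0\leq d\leq k$.
\begin{enumerate}
\item[(a)] If $m=m_\s+\sum t_je_j$ with $t_j\geq0$ and $\sum t_j\leq d$, then
\begin{equation}\label{estimate}
\la m,v\ra-\psi_L(v)\geq k-d\qquad\text{for all }v\in N\setminus\s .
\end{equation}
\item[(b)] If $f\in\CC[z_1,\dots,z_n]$ has degree at most $d$, then $fs_\s$ is a global section of $L$, and it vanishes to order at least $k-d$ at every point of $X\setminus U_\s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\la e_i,v\ra=-c$ be the smallest of the integers $\la e_1,v\ra,\dots,\la e_n,v\ra$. Since $v\notin\s$, we have $c\geq1$. Lemma \ref{convex} for the cone $\s_i$, together with \eqref{wall}, gives
\begin{align*}
\la m,v\ra-\psi_L(v)\geq\la m-m_{\s_i},v\ra
&=\sum_j t_j\la e_j,v\ra+(L\cdot C_i)\,c\\
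&\geq(k-d)\,c\geq k-d .
\end{align*}

(b) By linearity we may take $f=z_1^{t_1}\cdots z_n^{t_n}$, so that $fs_\s=\chi^m$ with $m$ as in (a). In the divisor \eqref{div} of this section the coefficient of $D_{\rho_j}$ is $t_j\geq0$. For $\rho\notin\s$ the coefficient of $D_\rho$ is at least $k-d\geq0$, by (a). So the section is regular. Every point outside $U_\s$ lies on some $D_\rho$ with $\rho\notin\s$, which gives the stated vanishing.
\end{proof}

\section{The Main Result}

We begin with the comparison of the two numerical conditions.

\begin{proposition}\label{inter}
The function $\psi_L$ is $k$-convex if and only if $L\cdot C\geq k$ for every invariant curve $C$.
\end{proposition}

\begin{proof}
The ``if'' part is Lemma \ref{key}(a) with $d=0$. Conversely, let $\psi_L$ be $k$-convex, and take any $\s\in\D(n)$ and any $i$. Since $\rho_i\notin\s_i$, formula \eqref{wall} gives
$$L\cdot C_i=\la m_{\s_i}-m_\s,\rho_i\ra=\la m_{\s_i},\rho_i\ra-\psi_L(\rho_i)\geq k.$$
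\end{proof}

The proof also shows that in Definition \ref{def} it is enough to test the generators of the rays.

\begin{theorem}\label{main}
The line bundle $L$ is $k$-jet ample if and only if $L\cdot C\geq k$ for every invariant curve $C$, that is, if and only if $\psi_L$ is $k$-convex.
\end{theorem}

\begin{proof}
Let $L$ be $k$-jet ample, and take any $\s\in\D(n)$ and any $i$. Some global section has the same $k$-jet as $z_i^ks_\s$ at the origin of $U_\s$. Its restriction to $C_i$ vanishes there to order exactly $k$, so $L\cdot C_i\geq k$.

Conversely, assume that $L\cdot C\geq k$ for every invariant curve. Let $x_1,\dots,x_r$ be any distinct points and let $k_1+\dots+k_r=k+1$, with $k_j\geq1$. To prove that \eqref{ev} is onto it suffices, by linearity and symmetry, to obtain an arbitrary jet at $x_1$ together with zero jets at $x_2,\dots,x_r$.

Choose $\s\in\D(n)$ with $x_1\in U_\s$. Renumber the other points so that $x_1,\dots,x_p$ lie in $U_\s\cong\CC^n$ and $x_{p+1},\dots,x_r$ do not. For $2\leq j\leq p$ pick a polynomial $\lambda_j$ of degree one with $\lambda_j(x_j)=0$ and $\lambda_j(x_1)\neq0$. Consider
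$$s=h\,\lambda_2^{k_2}\cdots\lambda_p^{k_p}\,s_\s,\qquad h\in\CC[z_1,\dots,z_n],\quad\deg h\leq k_1-1 .$$
The polynomial in front of $s_\s$ has degree at most
$$d=k_1+\dots+k_p-1=k-(k_{p+1}+\dots+k_r),$$
so $s$ is a global section by Lemma \ref{key}(b). Its jets are as follows.
\begin{itemize}
\item For $j>p$ it vanishes at $x_j$ to order at least $k-d\geq k_j$, by the same lemma.
\item For $2\leq j\leq p$ it vanishes at $x_j$ to order at least $k_j$, because of the factor $\lambda_j^{k_j}$.
\item At $x_1$ the section $\lambda_2^{k_2}\cdots\lambda_p^{k_p}s_\s$ generates $L$, and the polynomials $h$ represent all classes of $\cO_X/\fm_{x_1}^{k_1}$. So the $(k_1-1)$-jet of $s$ at $x_1$ takes every value.
\end{itemize}
Hence $L$ is $k$-jet ample. The reformulation in terms of $\psi_L$ is Proposition \ref{inter}.
\end{proof}

\begin{remark}
Recall that $L$ is $k$-very ample if $H^0(X,L)\to H^0(Z,L|_Z)$ is onto for every subscheme $Z$ of length $k+1$. This follows from $k$-jet ampleness, since a subscheme of length $l$ supported at $x$ is annihilated by $\fm_x^l$. On the other hand, the first paragraph of the proof above needs surjectivity only for the subscheme $z_i^{k+1}=0$ of the $z_i$-axis, which has length $k+1$. So we also recover the fact, proved in \cite{DR}, that the two notions agree on $X$.
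\end{remark}

\section{Examples}

\begin{example}[The projective space]
Let $L=\cO_{\pn n}(k)$, and take the chart $y_0\neq0$ with $z_i=y_i/y_0$ and $s_\s=y_0^k$. If $f$ has degree $d\leq k$ and homogenization $F$, then $fs_\s=y_0^{k-d}F$. Lemma \ref{key} says that on any $X$ the complement of a chart behaves at least as well as the hyperplane at infinity does here.
\end{example}

\begin{example}[The Hirzebruch surface $\mathbb{F}_1$]
Let $D_1,\dots,D_4$ correspond to the rays $(1,0)$, $(0,1)$, $(-1,-1)$, $(0,-1)$, and let $L=\cO(6D_3+3D_4)$. Its degrees on these four curves are $3,6,3,3$, so $L$ is $3$-jet ample. If $\s$ is the first quadrant then $s_\s=1$, and $z_1^{t_1}z_2^{t_2}$ has order $6-t_1-t_2$ along $D_3$ and $3-t_2$ along $D_4$. Take $x_1=(1,1)$ and $x_2=(2,5)$ in $U_\s$, any $x_3\in D_3\cup D_4$, and $(k_1,k_2,k_3)=(2,1,1)$. The sections
$$z_1(2-z_1),\qquad(z_1-1)(2-z_1),\qquad(z_2-1)(2-z_1)$$
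vanish at $x_2$ and $x_3$, and their $1$-jets at $x_1$ form the basis $1$, $z_1-1$, $z_2-1$.
\end{example}

\section{Local positivity}

The Seshadri constant of $L$ at $x$ is
$$\e(L,x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC},$$
where $C$ runs over all curves through $x$, invariant or not. The last equivalence also comes straight from Lemma \ref{key}.

\begin{proposition}\label{sesh}
We have $\e(L,x)\geq k$ for every $x\in X$ if and only if $L\cdot C\geq k$ for every invariant curve $C$.
\end{proposition}

\begin{proof}
For the ``only if'' part take any point $x$ of the invariant curve $C$; then $L\cdot C\geq k\cdot\mult_xC=k$.

Conversely, let $C$ be any curve through a point $x$. Choose a chart $U_\s$ containing $x$ and a coordinate $z_i$ that is not constant on $C\cap U_\s$. By Lemma \ref{key}(b), $(z_i-z_i(x))^ks_\s$ is a global section of $L$. Its divisor has multiplicity $k$ at $x$ and does not contain $C$. Hence $L\cdot C\geq k\cdot\mult_xC$.
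\end{proof}

\end{document}
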